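\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Nz}{\mathbb{Z}_{\geq 0}}
\newcommand{\ep}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OT}{\mathcal{O}_2}
\newcommand{\OI}{\mathcal{O}_{\infty}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Cu}{C^*_{\mathrm{u}}}
\newcommand{\CR}{C^*_{\mathrm{Roe}}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}

\title[Real rank zero for Roe algebras]{Real rank zero for Roe algebras
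and for C*-algebras of complexity rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that real rank zero survives gluing along an approximately
finite dimensional overlap, and we use tensor products with Kirchberg
algebras to test how sharp this is. The consequences include the
following.
\begin{itemize}
\item
The uniform Roe algebra $\ell^{\infty}(\Z)\rtimes\Z$ has real rank zero,
answering a question of Li and Willett. So do the uniform Roe algebra
and the Roe algebra of every bounded geometry space of asymptotic
dimension at most one.
\item
Complexity rank one implies real rank zero, but weak complexity rank one
does not. This answers a question of Jaime and Willett.
\item
The crossed product by a homeomorphism of a totally disconnected compact
space has real rank zero exactly when there are no periodic points.
\item
A unital separable nuclear $\mathcal{O}_{\infty}$-stable C*-algebra has
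weak complexity rank at most one exactly when it has topological
dimension zero.
\item
A finitely presented group is virtually free if and only if its Roe
algebra has real rank zero, and if and only if the tensor product of its
uniform Roe algebra with $\mathcal{O}_3$ has real rank zero. For
hyperbolic groups and CAT(0) groups, the factor $\mathcal{O}_3$ can be
omitted.
\end{itemize}
\end{abstract}

\maketitle

Real rank zero, introduced in~\cite{BP}, imposes two quite different
requirements on a nonsimple C*-algebra. The algebra must have
topological dimension zero, meaning that its primitive ideal space has a
base of compact open sets, and projections must lift from quotients. For
separable purely infinite algebras, the first condition and a
K-theoretic form of the second are sufficient (Theorem~4.2
of~\cite{PR}). Many algebras from coarse geometry and dynamics satisfy
the first condition for easy reasons, but have a very large ideal
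lattice and are not purely infinite. For these, real rank zero has been
hard to decide.

The basic example is the uniform Roe algebra
$\Cu(\Z)=\ell^{\infty}(\Z)\rtimes\Z$. Here real rank zero means that
every bounded selfadjoint band matrix indexed by~$\Z$ can be given a
spectral gap at zero by an arbitrarily small band perturbation. Li and
Willett proved in~\cite{LW} that $\Cu(X)$ is locally finite dimensional
if and only if $X$ has asymptotic dimension zero, and that $\Cu(\Z^2)$
does not have real rank zero. They asked whether $\Cu(\Z)$ does
(Section~3 of~\cite{LW}). We know of no earlier example of a uniform Roe
algebra with real rank zero which is not locally finite dimensional. The
nearest positive results concern other algebras or a weaker property.
Crossed products of the Cantor set by~$\Z$ have real rank zero for
minimal homeomorphisms~\cite{Pu}, and for aperiodic ones with finitely
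many minimal sets~\cite{BNS}. For suitable nonamenable groups~$G$, the
inclusion $C^*_{\mathrm{r}}(G)\subset\Cu(G)$ factors through an algebra
of real rank zero~\cite{GN}.

There is an abstract version of the question. Complexity rank,
introduced in~\cite{WY}, counts how often an algebra must be cut in half
before the pieces become locally finite dimensional, and $\Cu(\Z)$ needs
one cut. Jaime and Willett introduced a weak version in~\cite{JW}. They
proved that for \emph{simple} separable unital algebras, weak complexity
rank one is equivalent to the combination of nuclear dimension one and
real rank zero. They asked whether complexity rank one, or weak
complexity rank one, implies real rank zero without simplicity.

Our approach has parallels in the work of Pasnicu and Phillips~\cite{PP} on
topological dimension zero. Over a totally disconnected base, they find
projections one fiber at a time (Section~4 of~\cite{PP}). They also
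separate the two requirements above by tensoring with Kirchberg
algebras, which changes the K-theory but not the primitive ideal space.
In particular, a separable algebra~$A$ has topological dimension zero if
and only if $\OT\otimes A$ has real rank zero (Theorem~1.10
of~\cite{PP}); Section~\ref{S_Weak} builds on this. In dimension one, we only need a projection on the
overlap of two pieces of the space. The overlap is zero dimensional, and
in each of its fibers the projection is supplied by Lin's theorem on
almost commuting matrices. For the negative results, we choose the
Kirchberg algebra so that it either removes a K-theoretic obstruction
(using~$\OT$) or reduces it modulo~$k$ (using~$\OO_{k+1}$).

Section~\ref{S_Perm} contains the gluing theorem
(Theorem~\ref{T_Glue}), from which it follows that complexity rank one
implies real rank zero. In Section~\ref{S_Dim1} we apply it to spaces of
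asymptotic dimension one (Theorem~\ref{T_Roe}) and to actions of~$\Z$
(Theorem~\ref{T_Z}).

Section~\ref{S_Weak} treats weak complexity rank. For unital separable
nuclear $\OI$-stable algebras, weak complexity rank at most one turns
out to be the same as topological dimension zero
(Theorem~\ref{T_Weak}). It therefore does not imply real rank zero.

Section~\ref{S_Conv} gives converses to Theorem~\ref{T_Roe}. For
finitely presented groups the converse holds for the Roe algebra, and
for the uniform Roe algebra tensored with~$\OO_3$
(Theorem~\ref{T_FP}). For the uniform Roe algebra itself we obtain it
only for a smaller class, which includes hyperbolic groups and CAT(0)
groups (Theorem~\ref{T_Plane}).

By an ideal we mean a closed two sided ideal. Tensor products are
minimal, and $K$ is the algebra of compact operators on $\ell^2(\N)$. We
write $a\in_{\ep}B$ when the distance from $a$ to~$B$ is less
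than~$\ep$. A C*-algebra is \emph{locally finite dimensional} if every
finite subset can be approximated arbitrarily well from a finite
dimensional subalgebra. It has the \emph{ideal property} if every ideal
is generated by its projections. The two main notions are as follows.

\begin{dfn}\label{D_Roe}
Let $X$ be a metric space of \emph{bounded geometry}: for each~$s$, the
balls of radius~$s$ have uniformly bounded cardinality. An operator with
matrix $(x_{v,w})_{v,w\in X}$ has \emph{propagation at most~$s$} if
$x_{v,w}=0$ whenever $d(v,w)>s$.
\begin{enumerate}
\item
The \emph{uniform Roe algebra} $\Cu(X)$ is the norm closure of the
bounded operators of finite propagation on $\ell^2(X)$.
\item
The \emph{Roe algebra} $\CR(X)$ is the norm closure of the bounded
operators of finite propagation on $\ell^2(X\times\N)$ whose entries
$x_{v,w}$ are in~$K$.
\item
The \emph{$r$-components} of $U\subset X$ are the classes of the
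equivalence relation on~$U$ generated by $d(v,w)\leq r$. The space $X$
has \emph{asymptotic dimension at most one} if for every~$r$ there is a
partition $X=U\amalg V$ such that the $r$-components of $U$ and of~$V$
have uniformly bounded diameters.
\end{enumerate}
Finitely generated groups carry word metrics.
\end{dfn}

\begin{dfn}[\cite{WY}, \cite{JW}]\label{D_Cx}
Let $A$ be a unital C*-algebra, let $x\in A$, and let $\ep>0$. An
\emph{$(x,\ep)$-decomposition} $(h,C,D,E)$ consists of a positive
contraction $h\in A$ and subalgebras $C,D,E\subset A$ containing~$1_A$,
such that:
\begin{enumerate}
\item\label{D_Cx_1}
$\|hx-xh\|<\ep$, $hx\in_{\ep}C$, and $(1-h)x\in_{\ep}D$.
\item\label{D_Cx_2}
$h\in_{\ep}E$ and $h(1-h)x\in_{\ep}E$.
\item\label{D_Cx_3}
Every contraction $e\in E$ satisfies $e\in_{\ep}C$ and $e\in_{\ep}D$.
\end{enumerate}
The algebra $A$ has \emph{complexity rank at most one} if for every
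finite set $F\subset A$ and every $\ep>0$ there is a quadruple, with
$C,D,E$ locally finite dimensional and $h\in E$, which is an
$(x,\ep)$-decomposition for all $x\in F$. It has \emph{weak complexity
rank at most one} if for all such $F$ and~$\ep$ there are a positive
contraction~$h$ and finite dimensional subalgebras $C$ and~$D$
satisfying~(\ref{D_Cx_1}) for all $x\in F$.
\end{dfn}

\section{A permanence property for real rank zero}\label{S_Perm}

In this section we show that a decomposition with a suitable
overlap~$E$ allows the positive element~$h$ to be replaced by a
projection. This projection depends on~$x$, which does no harm, since
real rank zero is a condition on one selfadjoint element at a time.

We use the following facts from~\cite{BP} freely. A unital algebra has
real rank zero if and only if its invertible selfadjoint elements are
dense in its selfadjoint part, and if and only if those with finite
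spectrum are dense. Real rank zero passes to hereditary subalgebras,
quotients, stabilizations, and closures of directed unions, and it
implies that projections lift from quotients. It also passes to
C*-algebra products, since a selfadjoint element with finite spectrum is
within~$\ep$ of one whose spectrum misses $(-\ep,\ep)$. Purely infinite
simple algebras have real rank zero.

\begin{ntn}\label{N_E}
A \emph{block} is either a matrix algebra $M_n$ or a unital purely
infinite simple C*-algebra with trivial $K_1$-group. We write $\EE$ for
the class of C*-algebra products, finite or infinite, of blocks.
\end{ntn}

\begin{thm}[\cite{L1}, \cite{FR}, \cite{L2}]\label{T_Lin}
For every $\ep>0$ there is $\delta>0$ such that whenever $B$ is a block
and $a,b\in B$ are selfadjoint contractions with $\|ab-ba\|<\delta$,
there are commuting selfadjoint elements $a',b'\in B$ with finite
spectra such that $\|a-a'\|<\ep$ and $\|b-b'\|<\ep$.
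\end{thm}

For matrix algebras this is Lin's theorem~\cite{L1}. Commuting
approximants in purely infinite simple algebras, with $\delta$
independent of the algebra, are provided by~\cite{FR}. When $K_1(B)=0$,
the normal element $a'+ib'$ is in turn a limit of normal elements with
finite spectrum, by~\cite{L2}.

The next lemma is a form of Davidson's observation~\cite{Da} that the
problem of almost commuting matrices is a problem about cutting block
tridiagonal matrices.

\begin{lem}\label{L_Cut}
Let $E_1,E_2,\ldots\in\EE$, and set
$E_{\infty}=\prod_nE_n/\bigoplus_nE_n$. Let $h,y\in E_{\infty}$ be
commuting selfadjoint contractions with $h\geq0$. Then there is a
projection $p\in E_{\infty}$ which commutes with $h$ and~$y$, and such
that for $f\in C([0,1])$:
\begin{enumerate}
\item
If $f$ vanishes on $[\frac12,1]$, then $pf(h)=0$.
\item
If $f$ vanishes on $[0,\frac12]$, then $pf(h)=f(h)$.
\end{enumerate}
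\end{lem}

\begin{proof}
Lift $h$ and $y$ to sequences of selfadjoint contractions. Their
commutators tend to zero. Apply Theorem~\ref{T_Lin} in each block of
each~$E_n$. Since $\delta$ does not depend on the block, we get new
lifts $(h_n)$ and $(y_n)$ such that, for all large~$n$, the elements
$h_n$ and $y_n$ commute and have finite spectrum in each block. By
functional calculus we may assume $0\leq h_n\leq1$. For large~$n$,
define $p_n\in E_n$ block by block as $\chi_{(1/2,1]}(h_n)$. The
required relations hold for $p_n$, $h_n$, and~$y_n$. Let $p$ be the
class of~$(p_n)$.
\end{proof}

\begin{thm}\label{T_Glue}
Let $A$ be a unital C*-algebra. Suppose that for every $x$ in a dense
set of selfadjoint elements and every $\ep>0$, there is an
$(x,\ep)$-decomposition $(h,C,D,E)$ in which $C$ and $D$ have real rank
zero and $E\in\EE$. Then $A$ has real rank zero.
\end{thm}

\begin{proof}
Fix $x$ in the dense set. We may scale it so that $\|x\|\leq1$. Choose
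$(x,\frac1n)$-decompositions $(h_n,C_n,D_n,E_n)$ as in the hypothesis.
Set $A_{\infty}=\ell^{\infty}(\N,A)/c_0(\N,A)$, and regard $x$ as a
constant sequence. Let $h\in A_{\infty}$ be the class of~$(h_n)$, and
let $C_{\infty}$, $D_{\infty}$, and $E_{\infty}$ be the images of
$\prod_nC_n$, $\prod_nD_n$, and $\prod_nE_n$. Then $C_{\infty}$ and
$D_{\infty}$ have real rank zero, $h$ commutes with~$x$, and, with
$y=h(1-h)x$,
\[
hx\in C_{\infty},\qquad (1-h)x\in D_{\infty},\qquad
h,y\in E_{\infty}\subset C_{\infty}\cap D_{\infty}.
\]
Let $p\in E_{\infty}$ be the projection given by Lemma~\ref{L_Cut}.

Define continuous functions on $[0,1]$ by
\[
f_0(t)=\max(1-2t,0),\qquad f_1(t)=\max(2t-1,0),\qquad
g(t)=\frac{2}{\max(t,1-t)}.
\]
Then $f_0(t)+t(1-t)g(t)+f_1(t)=1$, so
\begin{equation}\label{Eq_Three}
x=f_0(h)x+g(h)y+f_1(h)x.
\end{equation}
Since $x$ commutes with~$h$, the projection $p$ annihilates the first
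term on both sides and is a two sided unit for the third. It commutes
with the second. Therefore $px=xp$.

The function $f_1$ is $t$ times a continuous function, and $h$ and $hx$
are in~$C_{\infty}$. Hence $f_1(h)x\in C_{\infty}$. Similarly
$f_0(h)x\in D_{\infty}$. Now (\ref{Eq_Three}) gives
\[
px=pg(h)y+f_1(h)x\in C_{\infty},\qquad
(1-p)x=f_0(h)x+(1-p)g(h)y\in D_{\infty}.
\]
Thus $x$ lies in $pC_{\infty}p\oplus(1-p)D_{\infty}(1-p)$, which is a
unital subalgebra of $A_{\infty}$ with real rank zero. Given $\ep>0$,
there is therefore an invertible selfadjoint $b\in A_{\infty}$ with
$\|x-b\|<\ep$. Lift $b$ to a bounded sequence $(b_n)$ of selfadjoint
elements of~$A$. For large~$n$, the element $b_n$ is invertible and
$\|x-b_n\|<\ep$.
\end{proof}

\begin{cor}\label{C_Cx}
Every unital C*-algebra of complexity rank at most one has real rank
zero.
\end{cor}

\begin{proof}
Take an $(x,\ep)$-decomposition with $C$, $D$, and $E$ locally finite
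dimensional. Then $C$ and $D$ have real rank zero.
Condition~(\ref{D_Cx_2}) of Definition~\ref{D_Cx} involves only two
elements, so it still holds for some finite dimensional unital
subalgebra of~$E$. Condition~(\ref{D_Cx_3}) passes to subalgebras
of~$E$. So Theorem~\ref{T_Glue} applies.
\end{proof}

For later use, we record the standard obstruction to real rank zero and
its version modulo~$k$.

\begin{lem}\label{L_K1}
Let $I$ be an ideal in a C*-algebra~$A$.
\begin{enumerate}
\item\label{L_K1_0}
If $A$ has real rank zero, then $K_1(I)\to K_1(A)$ is injective.
\item\label{L_K1_k}
If $k\geq2$ and $\OO_{k+1}\otimes A$ has real rank zero, then
$K_1(I)/kK_1(I)\to K_1(A)/kK_1(A)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
In~(\ref{L_K1_0}), the group $K_0(A/I)$ is generated by classes of
projections in matrix algebras over $A/I$, and these lift. So the
exponential map $K_0(A/I)\to K_1(I)$ is zero.

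For~(\ref{L_K1_k}), recall that $K_0(\OO_{k+1})\cong\Z/k\Z$. The
K\"unneth formula~\cite{Sc} gives an injection
$K_1(B)/kK_1(B)\to K_1(\OO_{k+1}\otimes B)$ which is natural in the
C*-algebra~$B$. Apply~(\ref{L_K1_0}) to the ideal
$\OO_{k+1}\otimes I\subset\OO_{k+1}\otimes A$.
\end{proof}

\section{Asymptotic dimension one}\label{S_Dim1}

We now construct decompositions for Roe algebras and for crossed
products by~$\Z$. As the function $h$ is made to vary more slowly, the
blocks of the overlap get larger. The argument therefore relies on the
independence of the dimension in Theorem~\ref{T_Lin}.

\begin{thm}\label{T_Roe}
Let $X$ be a metric space with bounded geometry and asymptotic dimension
at most one. Then the following algebras have real rank zero:
\begin{enumerate}
\item\label{T_Roe_u}
$\Cu(X)$.
\item\label{T_Roe_R}
$\CR(X)$.
\item\label{T_Roe_B}
$B\otimes\Cu(X)$, for every unital purely infinite simple
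C*-algebra~$B$ with $K_1(B)=0$.
\end{enumerate}
\end{thm}

The theorem applies to~$\Z$, to finitely generated virtually free
groups, to trees of bounded degree, and to the lamplighter group
$(\Z/2\Z)\wr\Z$ (see~\cite{Ge} for the last).

\begin{proof}[Proof of Theorem~\ref{T_Roe}]
For a function $m\colon X\to\N$, let $A_m$ be the closure of the bounded
operators of finite propagation on $\bigoplus_{v\in X}\C^{m(v)}$. For
$m=1$ we get $\Cu(X)$. By bounded geometry, the algebras $A_m$ form a
directed family of corners of $\CR(X)$ with dense union. So
(\ref{T_Roe_u}) and~(\ref{T_Roe_R}) follow once each $A_m$ is shown to
have real rank zero.

For a partition $\mathcal{P}$ of~$X$ into sets of uniformly bounded
diameter, let $A_{\mathcal{P}}\subset A_m$ consist of all bounded
operators which are block diagonal with respect to~$\mathcal{P}$. It is
a unital subalgebra and a product of matrix algebras. Thus it is
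in~$\EE$ and has real rank zero.

Let $s,N\in\N$. Choose a partition $X=U\amalg V$ as in
Definition~\ref{D_Roe} for $r=2N+3s$. Define
\[
h(v)=\max\big(0,\,1-d(v,U)/N\big),
\]
regarded as a multiplication operator, and set
\[
U'=\{v\colon d(v,U)\leq N+s\},\qquad V'=\{v\colon d(v,V)\leq s\}.
\]
A chain in $U'$ with steps of length at most~$s$ stays within $N+s$ of a
chain in $U$ with steps of length at most~$r$. So the $s$-components of
$U'$ have uniformly bounded diameters. The same holds for~$V'$. Let
$\mathcal{P}$ consist of the $s$-components of $U'$ and the remaining
points of~$X$. Define $\mathcal{Q}$ in the same way from~$V'$, and let
$\mathcal{R}$ be their common refinement. Then
$h\in A_{\mathcal{R}}=A_{\mathcal{P}}\cap A_{\mathcal{Q}}$.

Let $x\in A_m$ have propagation at most~$s$. If $h(v)x_{v,w}\neq0$, then
$v$ and $w$ are in the same $s$-component of~$U'$. If
$(1-h(v))x_{v,w}\neq0$, then $v\in V$, so $v$ and $w$ are in the same
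$s$-component of~$V'$. Hence
\begin{equation}\label{Eq_Blocks}
hx\in A_{\mathcal{P}},\qquad (1-h)x\in A_{\mathcal{Q}},\qquad
h(1-h)x\in A_{\mathcal{R}}.
\end{equation}
Let $\kappa$ bound the cardinalities of the balls of radius~$s$. The
matrix of $hx-xh$ has at most $\kappa$ nonzero entries in each row and
column, each of norm at most $s\|x\|/N$. By the Schur test,
\begin{equation}\label{Eq_Comm}
\|hx-xh\|\leq\kappa s\|x\|/N.
\end{equation}
So $(h,A_{\mathcal{P}},A_{\mathcal{Q}},A_{\mathcal{R}})$ is an
$(x,\ep)$-decomposition when $N$ is large. By Theorem~\ref{T_Glue},
$A_m$ has real rank zero.

For~(\ref{T_Roe_B}), take $m=1$. The blocks of $A_{\mathcal{P}}$,
$A_{\mathcal{Q}}$, and $A_{\mathcal{R}}$ then have bounded size, so
these algebras are locally finite dimensional. Let
$x=\sum_jb_j\otimes x_j$ be a finite sum in which the $x_j$ have
propagation at most~$s$. Apply (\ref{Eq_Blocks}) and~(\ref{Eq_Comm}) to
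each~$x_j$. For large~$N$, we get the $(x,\ep)$-decomposition
\[
\big(1\otimes h,\ B\otimes A_{\mathcal{P}},\ B\otimes A_{\mathcal{Q}},\
B\otimes E_0\big),
\]
in which $E_0\subset A_{\mathcal{R}}$ is a finite dimensional unital
subalgebra containing good enough approximations to $h$ and to the
elements $h(1-h)x_j$. The two middle algebras have real rank zero, and
$B\otimes E_0\in\EE$. Apply Theorem~\ref{T_Glue} again.
\end{proof}

The proof of the next result uses the subalgebras which Putnam
introduced for minimal homeomorphisms; see~\cite{Pu}.

\begin{thm}\label{T_Z}
Let $T$ be a homeomorphism of a totally disconnected compact Hausdorff
space~$X$. Then $C(X)\rtimes_T\Z$ has real rank zero if and only if $T$
has no periodic points.
\end{thm}

\begin{proof}
An orbit of cardinality~$n$ gives the quotient $C(S^1,M_n)$, which does
not have real rank zero.

Assume that there are no periodic points, and let $u$ be the canonical
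unitary. Suppose $Y\subset X$ is a compact open set, finitely many
translates of which cover~$X$. Let $A_Y$ be generated by $C(X)$ and
$u\chi_{X\setminus Y}$. Splitting $Y$ according to the first return time
gives $A_Y\cong\bigoplus_nC(Y_n,M_n)$, a finite sum with the sets $Y_n$
compact open in~$Y$. So $A_Y$ is locally finite dimensional. Set
$\rho_Y(v)=\min\{|j|\colon T^jv\in Y\}$. If $f\in C(X)$ vanishes
wherever $\rho_Y\leq|j|$, then $fu^j\in A_Y$.

Let $s,N\in\N$, and set $M=2N+4s$. Cover $X$ by compact open sets
$W_1,\ldots,W_l$ with $W_i\cap T^jW_i=\varnothing$ for $0<|j|<M$. Define
$Y^{(0)}=\varnothing$ and
\[
Y^{(i)}=Y^{(i-1)}\cup
\Big(W_i\setminus\bigcup_{|j|<M}T^jY^{(i-1)}\Big).
\]
Then $Y=Y^{(l)}$ satisfies $Y\cap T^jY=\varnothing$ for $0<|j|<M$, and
$\bigcup_{|j|<M}T^jY=X$. Set $Y'=T^{M/2}Y$ and
\[
h=\min\big(1,\ \max(\rho_Y-s,0)/N\big)\in C(X).
\]
Then $h=0$ wherever $\rho_Y\leq s$. Since $\rho_Y\geq N+2s$ on~$Y'$, we
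have $h=1$ wherever $\rho_{Y'}\leq s$. For $f\in C(X)$, $|j|\leq s$, and
$x=fu^j$, it follows that
\[
hx\in A_Y,\qquad (1-h)x\in A_{Y'},\qquad
h,\,h(1-h)x\in A_{Y\cup Y'}\subset A_Y\cap A_{Y'}.
\]
Also $\|hx-xh\|\leq s\|f\|/N$. Thus the crossed product has complexity
rank at most one, and Corollary~\ref{C_Cx} applies.
\end{proof}

\section{Weak complexity rank and topological dimension
zero}\label{S_Weak}

Weak complexity rank gives no control on the overlap. We show in this
section that it still controls the primitive ideal space, and that for
nuclear $\OI$-stable algebras it sees nothing else. We move each of the
two halves of the algebra into a tensor product with~$\OT$, where there
are no K-theoretic obstructions. Splitting an $\OI$-stable algebra into
two cones is also the method used to compute its nuclear dimension
in~\cite{BGSW}.

\begin{prp}\label{P_IP}
A unital C*-algebra $A$ of weak complexity rank at most one has the
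ideal property and topological dimension zero.
\end{prp}

\begin{proof}
Let $I\subset A$ be an ideal, let $x\in I$, and let $\ep>0$. Choose $h$,
$C$, and $D$ for $\{x\}$ and~$\ep$, and choose $c\in C$ with
$\|hx-c\|<\ep$. The image of $c$ in $A/I$ has norm less than~$\ep$.
Since $C/(C\cap I)\to A/I$ is isometric, $c\in_{\ep}C\cap I$. Treating
$(1-h)x$ in the same way, we get $x\in_{4\ep}(C\cap I)+(D\cap I)$. Both
summands are spanned by projections in~$I$. So $A$ has the ideal
property. By Theorem~1.8 of~\cite{PP}, it has topological dimension
zero.
\end{proof}

\begin{lem}\label{L_Cone}
Let $A$ be a unital separable nuclear C*-algebra with topological
dimension zero. Let $a\in\OT$ be positive with spectrum $[0,1]$. Then
for every finite set $F\subset A$ and every $\ep>0$, there is a finite
dimensional subalgebra $C\subset A\otimes\OT\otimes\OT$ such that
$x\otimes1\otimes a\in_{\ep}C$ for all $x\in F$.
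\end{lem}

\begin{proof}
Let $R\subset\OT\otimes\OT\cong\OT$ be the unital subalgebra generated
by $\OT\otimes a$. It is the unitization of the cone over~$\OT$. The
cone over a separable exact C*-algebra embeds in an AF
algebra~\cite{Oz}. So $R$ embeds unitally in a unital AF algebra, which
embeds unitally in~$\OT$. Any two injective unital homomorphisms from a
separable exact algebra to~$\OT$ are approximately unitarily equivalent
(Theorem~1.13 of~\cite{KP}). Hence every finite subset of $\OT\otimes a$
can be approximated from a finite dimensional subalgebra of
$\OT\otimes\OT$. Consequently, for any unital AF algebra~$B$, every
finite subset of $(B\otimes\OT)\otimes a$ can be approximated from a
finite dimensional subalgebra of $B\otimes\OT\otimes\OT$.

It is now enough to find such a $B$ with $A\otimes\OT\cong B\otimes\OT$.
Since $A$ is separable and has topological dimension zero, there is an
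AF algebra $B$ with $\Prim(B)\cong\Prim(A)$, by~\cite{BE}. This space is
compact, so $B$ has a full projection. Passing to its corner, we may
assume that $B$ is unital. By Kirchberg's theorem (see~\cite{Ga}),
unital separable nuclear $\OT$-stable algebras with homeomorphic
primitive ideal spaces are isomorphic.
\end{proof}

\begin{lem}\label{L_Split}
Let $a\in\OT$ be positive with spectrum $[0,1]$, and let $\ep>0$. Then
there are a positive contraction $h\in\OI$ and homomorphisms
$\alpha,\beta\colon\OT\to\OI$ such that $\|\alpha(a)-h\|<\ep$ and
$\|\beta(a)-(1-h)\|<\ep$.
\end{lem}

\begin{proof}
We use two facts about $\OI$ from~\cite{Cu}. Nonzero projections with
the same $K_0$-class are equivalent, and every nonzero projection has a
nonzero proper subprojection in any given class.

Choose $N>2/\ep$. Since $\OT$ has real rank zero and $a$ has spectrum
$[0,1]$, there are nonzero projections $r_0,\ldots,r_N\in\OT$ with
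sum~$1$ such that $a_0=\sum_j\frac jNr_j$ satisfies $\|a-a_0\|<1/N$.

Suppose that $q_0,\ldots,q_N\in\OI$ are nonzero orthogonal projections
with $[q_j]=0$ for $j\geq1$. We claim that there is a homomorphism
$\OT\to\OI$ sending $a_0$ to $\sum_j\frac jNq_j$. Shrinking~$q_0$, we
may assume that $[q_0]=0$ too. Then $q=\sum_jq_j$ has class zero, so
there is a unital homomorphism $\OT\to q\OI q$. The image of $r_j$ is
nonzero and has class zero, so it is equivalent to~$q_j$. Conjugating by
a unitary in $q\OI q$ proves the claim.

Choose nonzero projections $p_0,\ldots,p_N\in\OI$ with sum~$1$ and with
$[p_j]=0$ for $j\geq1$. Thus $[p_0]=[1]$. Set $h=\sum_j\frac jNp_j$. The
claim gives $\alpha$ with $\alpha(a_0)=h$.

For $0\leq j<N$, choose a proper subprojection $e_j$ of~$p_j$ with
$[e_j]=[1]$, and set $e_{-1}=e_N=0$. The projections
$p_j'=p_j-e_j+e_{j-1}$ are nonzero, have sum~$1$, and satisfy
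$[p_j']=0$ for $j<N$. The element $h'=\sum_j\frac jNp_j'$ satisfies
$\|h-h'\|=1/N$ and $1-h'=\sum_j\frac jNp_{N-j}'$. The claim gives
$\beta$ with $\beta(a_0)=1-h'$.
\end{proof}

\begin{thm}\label{T_Weak}
Let $A$ be a unital separable nuclear C*-algebra with
$A\otimes\OI\cong A$. Then the following are equivalent:
\begin{enumerate}
\item\label{T_Weak_1}
$A$ has weak complexity rank at most one.
\item\label{T_Weak_2}
$A$ has the ideal property.
\item\label{T_Weak_3}
$A$ has topological dimension zero.
\item\label{T_Weak_4}
$\OT\otimes A$ has real rank zero.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of the last three conditions is part of Theorem~1.10
of~\cite{PP}. Proposition~\ref{P_IP} shows that (\ref{T_Weak_1})
implies~(\ref{T_Weak_2}).

Assume~(\ref{T_Weak_3}). There are isomorphisms
$\varphi_n\colon A\otimes\OI\to A$ with $\varphi_n(x\otimes1)\to x$ for
all $x\in A$ (Theorem~2.2 of~\cite{TW}). So it suffices to verify the
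definition in $A\otimes\OI$ for sets $F\otimes1$, with $F$ a finite set
of contractions in~$A$. Let $\ep>0$, and take $a$ and $C$ as in
Lemma~\ref{L_Cone}. Apply Lemma~\ref{L_Split} to the element $1\otimes a$
of $\OT\otimes\OT\cong\OT$, getting $h$, $\alpha$, and~$\beta$. Then
$1\otimes h$ commutes with $F\otimes1$, and for $x\in F$ we have
\[
x\otimes h\in_{2\ep}(\id_A\otimes\alpha)(C),\qquad
x\otimes(1-h)\in_{2\ep}(\id_A\otimes\beta)(C).
\]
Both algebras on the right are finite dimensional.
\end{proof}

The following example is of the same kind as those in Section~1
of~\cite{PP}.

\begin{exa}\label{E_Weak}
There is a unital separable nuclear C*-algebra, with exactly one
nontrivial ideal, which has weak complexity rank at most one but does
not have real rank zero.

Let $P$ be a unital Kirchberg algebra with $K_1(P)\neq0$. The corona
algebra $Q$ of $K\otimes P$ is properly infinite, and the exponential
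map $K_0(Q)\to K_1(P)$ is an isomorphism. So there is a projection
$q\in Q$ with nonzero class. The preimage of $\C q$ in the multiplier
algebra is an essential extension
\[
0\longrightarrow K\otimes P\longrightarrow D\longrightarrow\C
\longrightarrow0
\]
with nonzero exponential map. The algebra $D'=\OI\otimes D$ also has one
nontrivial ideal and a nonzero exponential map. By Lemma~\ref{L_K1}, it
does not have real rank zero. Since $\Prim(D')$ is finite, $D'$ has the
ideal property (Theorem~1.10 of~\cite{PP}). So it has a projection $e$
outside its nontrivial ideal, and $e$ is full. The corner $A=eD'e$ is
stably isomorphic to~$D'$, and so does not have real rank zero. It is
$\OI$-stable (Corollary~3.1 of~\cite{TW}), and Theorem~\ref{T_Weak}
applies to it.
\end{exa}

\section{When does a Roe algebra have real rank zero?}\label{S_Conv}

We turn to converses of Theorem~\ref{T_Roe}. The obstruction found
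in~\cite{LW} for~$\Z^2$ is an index, and we use an index as well. The
shift along a large loop has a nonzero index near the loop, but it
becomes trivial in $K_1$ once the loop is filled in by short loops. In a
general finitely presented group, we cannot bound the number of times a
short loop is used. Such multiplicities are allowed in the Roe algebra.
In the uniform Roe algebra we reduce them modulo~$k$, and this is the
role of the tensor factor~$\OO_{k+1}$.

\begin{ntn}\label{N_Circ}
Let $G$ be a finitely generated group, with a fixed Cayley graph, and
write $B(v,n)$ for closed balls. Let $A$ be either $\CR(G)$ or
$K\otimes\Cu(G)$, acting on $\ell^2(G\times\N)$. We call the second
choice the \emph{uniform case}. A family of integers is
\emph{admissible} if it is bounded in the uniform case; in the other
case, every family is admissible.

A \emph{circulation} is an integer valued function $z$ on ordered pairs
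of adjacent vertices such that $z(v,w)=-z(w,v)$ and $\sum_wz(v,w)=0$ for
all~$v$. A closed edge path $\lambda$ defines a circulation
$z_{\lambda}$, by counting traversals with signs. Fix $L\geq2$, and let
$\Lambda$ be the set of closed edge paths of length at most~$L$. For
$c\colon\Lambda\to\Nz$, set
$\partial c=\sum_{\lambda}c(\lambda)z_{\lambda}$. This sum is finite on
each edge.
\end{ntn}

The next lemma is a concrete version of the well known map from first
homology to~$K_1$.

\begin{lem}\label{L_Flow}
There is an additive map $z\mapsto[z]$ from admissible circulations to
$K_1(A)$ with the following properties.
\begin{enumerate}
\item\label{L_Flow_1}
If $c\colon\Lambda\to\Nz$ is admissible, then $[\partial c]=0$.
\item\label{L_Flow_2}
Suppose $z=\sum_nz_{\lambda_n}$ for disjoint simple closed
paths~$\lambda_n$ of length at least~$3$. Then $[z]$ is the class of the
permutation unitary which moves $(v,1)$ one step along $\lambda_n$ for
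$v\in\lambda_n$, and fixes all other points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be an admissible $\Nz$-valued function on ordered pairs of
adjacent vertices, with $\sum_w\mu(v,w)=\sum_w\mu(w,v)$ for all~$v$. Say
that a permutation $\sigma$ of $G\times\N$ \emph{realizes}~$\mu$ if the
following hold. It moves only points $(v,j)$ with $j\leq m(v)$, for some
admissible~$m$. For each $w$ adjacent to~$v$, it sends exactly
$\mu(v,w)$ points over~$v$ to points over~$w$. It sends all other points
over~$v$ to points over~$v$.

Such permutations exist. Take $\sum_w\mu(v,w)$ points over each~$v$,
label them once by the outgoing edges and once by the incoming edges,
with multiplicities, and match the labels. The corresponding unitary
satisfies $u_{\sigma}-1\in A$.

Suppose that $\sigma$ and $\tau$ both realize~$\mu$, with a common
function~$m$. There is a fiber preserving permutation~$t$, moving only
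points $(v,j)$ with $j\leq m(v)$, such that $\sigma$ and $\tau t$ send
each point into the same fiber. Then $\sigma(\tau t)^{-1}$ also
preserves fibers. The unitaries of $t$ and of $\sigma(\tau t)^{-1}$ are
block diagonal, and are exponentials of block diagonal elements of~$A$.
So the class $[\mu]=[u_{\sigma}]\in K_1(A)$ depends only on~$\mu$.
Realizing $\mu$ and $\mu'$ on disjoint sets of points shows that
$[\mu+\mu']=[\mu]+[\mu']$.

For admissible $c\colon\Lambda\to\Nz$, let $\mu_c(v,w)$ count the
traversals from $v$ to~$w$ by $c(\lambda)$ copies of each path~$\lambda$.
Give each copy its own set of points, one for each step. This realizes
$\mu_c$ by a permutation with all cycles of length at most~$L$. Its
unitary has finite spectrum, so $[\mu_c]=0$. Using paths of length two,
we get in particular $[\mu]=0$ whenever $\mu$ is symmetric.

Therefore $[\mu]$ depends only on the circulation
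$(v,w)\mapsto\mu(v,w)-\mu(w,v)$. Define $[z]=[\max(z,0)]$. All the
assertions follow.
\end{proof}

\begin{prp}\label{P_Index}
Let $G$ be a finitely presented group with one end. In
Notation~\ref{N_Circ}, take $L$ at least the length of every relator.
Then there are a function $c\colon\Lambda\to\Nz$, an ideal $I\subset A$,
and $\eta\in K_1(I)$ such that:
\begin{enumerate}
\item
The circulation $z=\partial c$ takes values in $\{-1,0,1\}$.
\item
The image of $\eta$ in $K_1(A)$ is~$[z]$.
\item\label{P_Index_3}
For every $k\geq2$ we have $\eta\notin kK_1(I)$. In particular,
$\eta\neq0$.
\end{enumerate}
If $G$ is $\Z^2$ or the fundamental group of the closed orientable
surface of genus two, with its standard presentation, then $c$ can be
taken bounded.
\end{prp}

\begin{proof}
We first construct the loops. Choose a geodesic $\gamma\colon\Z\to G$
with $\gamma(0)=1$. Let $n\in\N$. Since $G$ has one end, there is an
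edge path in $G\setminus B(1,n)$ from $\{\gamma(j)\colon j>n\}$ to
$\{\gamma(j)\colon j<-n\}$. A shortest such path is simple and meets
$\gamma$ only at its endpoints. Close it up along~$\gamma$. We get a
simple closed path $\lambda_n$ which meets $B(1,n)$ exactly in
$\gamma(-n),\ldots,\gamma(n)$, traversed in this order.

By the choice of~$L$, we have $z_{\lambda_n}=\partial c_n$ for a
finitely supported $c_n\colon\Lambda\to\Nz$. For the two special groups,
the Cayley graph is the $1$-skeleton of a tiling of the plane by squares
or by octagons. Then $\lambda_n$ bounds a union of tiles, and we can
take $c_n\leq1$.

Let $F_n$ be a finite set containing $B(1,n+1)$, $\lambda_n$, and all
paths in the support of~$c_n$. Choose $g_n\in G$ so that the sets
$g_nF_n$ are disjoint. Let $c$ be the sum of the translates $g_nc_n$.
Then $z=\partial c=\sum_nz_{g_n\lambda_n}$. Let $u$ be the unitary of
Lemma \ref{L_Flow}(\ref{L_Flow_2}).

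For $S\subset G$, let $I(S)$ be the closure of the set of finite
propagation operators in~$A$ whose nonzero entries have both indices
within a bounded distance of~$S$. This is an ideal. Set
\[
Y=\bigcup_ng_n\lambda_n,\qquad B_n=B(g_n,n),\qquad
W=\{g_1,g_2,\ldots\}\cup\Big(G\setminus\bigcup_nB_n\Big).
\]
Take $I=I(Y)$. Then $u-1\in I$, and we let $\eta=[u]\in K_1(I)$. To
prove~(\ref{P_Index_3}), we construct a homomorphism
\[
\ind\colon K_1(I)\to\prod_n\Z\Big/\bigoplus_n\Z
\]
which sends $\eta$ to the class of $(-1,-1,\ldots)$.

Let $P$ be multiplication by the characteristic function of
\[
\Sigma=\bigcup_n\big\{v\in B_n\colon d(v,g_n\gamma(n))<n\big\}.
\]
We claim that $Px-xP\in I(W)$ for $x\in I$. We may assume that $x$ has
propagation at most~$s$ and is supported within $R$ of~$Y$. A nonzero
entry of the commutator involves $v\in\Sigma$ and $w\notin\Sigma$ with
$d(v,w)\leq s$ and $d(v,Y)\leq R$. Say $v\in B_n$. If
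$B(v,R+s)\not\subset B_n$, then $v$ is within $R+s$ of a point at
distance $n+1$ from~$g_n$, and this point is in~$W$. Otherwise
$w\in B_n$, and $d(v,g_n\gamma(j))\leq R$ for some $j$ with $|j|\leq n$.
Since $d(g_n\gamma(j),g_n\gamma(n))=n-j$, the conditions $v\in\Sigma$
and $w\notin\Sigma$ give $-R<j\leq R+s$. So $d(v,g_n)\leq2R+s$. This
proves the claim. Hence $\theta(x)=PxP+I(W)$ defines a homomorphism
$\theta\colon I\to A/I(W)$.

Let $\chi_n$ be multiplication by the characteristic function of
$B(g_n,n/2)$. A point within $R$ of~$W$ is at distance at most~$R$ or at
least $n-R$ from~$g_n$. So a finite propagation operator supported
within $R$ of~$W$ commutes with $\chi_n$ for all large~$n$. Identifying
the compact operators on $\ell^2(G\times\N)$ with~$K$, we get a
homomorphism
\[
\rho\colon I(W)\to\prod_nK\Big/\bigoplus_nK,\qquad
\rho(x)=[(\chi_nx\chi_n)_n].
\]
Projections in matrix algebras over the target lift to sequences of
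finite rank projections. Their ranks define a homomorphism from $K_0$ of
the target to $\prod_n\Z/\bigoplus_n\Z$. Let $\ind$ be the composite of
$\theta_*$, the index map $K_1(A/I(W))\to K_0(I(W))$, $\rho_*$, and this
rank homomorphism.

The class $\theta_*(\eta)$ is represented by the image of the partial
isometry $b=PuP+1-P$. So its image under the index map is
$[1-b^*b]-[1-bb^*]$. The first of these projections corresponds to the
points which $u$ moves out of $\Sigma\times\N$, and the second to the
points of $\Sigma\times\N$ which are images of points outside it. Over
$B(g_n,n/2)$, for $n\geq2$, there is no point of the first kind and
exactly one of the second, namely $(g_n\gamma(1),1)$. Thus $\ind(\eta)$
is the class of $(-1,-1,\ldots)$, which is not divisible by any
$k\geq2$.
\end{proof}

\begin{thm}\label{T_FP}
Let $G$ be a finitely presented group. Then the following are
equivalent:
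\begin{enumerate}
\item\label{T_FP_1}
$G$ is virtually free.
\item\label{T_FP_2}
$\CR(G)$ has real rank zero.
\item\label{T_FP_3}
$B\otimes\Cu(G)$ has real rank zero for every unital Kirchberg
algebra~$B$ with $K_1(B)=0$.
\item\label{T_FP_4}
$\OO_{k+1}\otimes\Cu(G)$ has real rank zero for some integer $k\geq2$.
\end{enumerate}
\end{thm}

The lamplighter group shows that finite presentation can't be weakened
to finite generation. The value $k=1$ must be excluded, by
Example~\ref{E_Z2} below.

\begin{proof}[Proof of Theorem~\ref{T_FP}]
Condition~(\ref{T_FP_1}) implies (\ref{T_FP_2}) and~(\ref{T_FP_3}) by
Theorem~\ref{T_Roe}, and (\ref{T_FP_3}) implies~(\ref{T_FP_4}) because
$K_1(\OO_{k+1})=0$.

Suppose that $G$ is not virtually free. By Dunwoody's accessibility
theorem~\cite{Du}, $G$ is the fundamental group of a finite graph of
groups with finite edge groups and with vertex groups having at most one
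end. The vertex groups are finitely presented, and they are not all
finite. So $G$ has a finitely presented subgroup $H$ with one end. Since
$\CR(H)$ and $\Cu(H)$ are hereditary subalgebras of $\CR(G)$ and
$\Cu(G)$, we may assume that $G=H$.

Apply Proposition~\ref{P_Index} with $A=\CR(G)$. Here $c$ is admissible,
so $[z]=0$ by Lemma~\ref{L_Flow}, while $\eta\neq0$. By Lemma
\ref{L_K1}(\ref{L_K1_0}), condition~(\ref{T_FP_2}) fails.

Now let $k\geq2$, and apply Proposition~\ref{P_Index} with
$A=K\otimes\Cu(G)$. Write $c=c'+kc''$ with $0\leq c'<k$. Then $c'$ is
admissible. Although $c''$ need not be bounded, the circulation
$\partial c''=(z-\partial c')/k$ is bounded. By Lemma~\ref{L_Flow},
\[
[z]=[\partial c']+k[\partial c'']=k[\partial c'']\in kK_1(A).
\]
Since $\eta\notin kK_1(I)$, Lemma \ref{L_K1}(\ref{L_K1_k}) shows that
$\OO_{k+1}\otimes A$ does not have real rank zero.
So~(\ref{T_FP_4}) fails.
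\end{proof}

The case of the Euclidean plane in the next theorem is due to Li and
Willett~\cite{LW}.

\begin{thm}\label{T_Plane}
\begin{enumerate}
\item\label{T_Plane_1}
Let $X$ be a metric space with bounded geometry into which the Euclidean
plane or the hyperbolic plane embeds coarsely. Then $\Cu(X)$ does not
have real rank zero.
\item\label{T_Plane_2}
Let $G$ be a hyperbolic group, or a group acting properly and
cocompactly by isometries on a proper CAT(0) space. Then $\Cu(G)$ has
real rank zero if and only if $G$ is virtually free.
\end{enumerate}
\end{thm}

\begin{proof}
For~(\ref{T_Plane_1}), one of the two special groups $S$ in
Proposition~\ref{P_Index} embeds coarsely in~$X$. The fibers of the
embedding have bounded cardinality, so it lifts to an injective map
$S\to X\times\{1,\ldots,j\}$ for some~$j$. This identifies $\Cu(S)$ with
a corner of $M_j(\Cu(X))$. Apply Proposition~\ref{P_Index} with
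$A=K\otimes\Cu(S)$. Since $c$ is bounded, $[z]=0$, while $\eta\neq0$. By
Lemma \ref{L_K1}(\ref{L_K1_0}), $\Cu(S)$ does not have real rank zero.

In~(\ref{T_Plane_2}), one direction is Theorem~\ref{T_Roe}. For the
other, a hyperbolic group which is not virtually free contains a
quasi-isometrically embedded hyperbolic plane~\cite{BK}. A proper
cocompact CAT(0) space which is not hyperbolic contains a flat plane
(Theorem III.H.1.5 of~\cite{BH}). Now use~(\ref{T_Plane_1}).
\end{proof}

\begin{exa}\label{E_Z2}
The algebra $\OT\otimes\Cu(\Z^2)$ has real rank zero, although
$\OO_{k+1}\otimes\Cu(\Z^2)$ does not for any integer $k\geq2$.

The second statement follows from Theorem~\ref{T_FP}. For the first,
write $\Cu(\Z^2)$ as the closure of a directed union of algebras
$C(Z)\rtimes\Z^2$. Here $C(Z)$ runs through the separable invariant
subalgebras of $\ell^{\infty}(\Z^2)$ which are generated by projections
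and contain the periodic functions. The action on~$Z$ is free, so every
ideal of the crossed product is generated by its intersection
with~$C(Z)$; see~\cite{Si}. Thus $C(Z)\rtimes\Z^2$ has the ideal
property. By Theorems 1.8 and~1.10 of~\cite{PP}, its tensor product
with~$\OT$ has real rank zero.
\end{exa}

We have not been able to remove the tensor factor in Theorem
\ref{T_FP}(\ref{T_FP_4}) in general. Our argument would require fillings
of bounded multiplicity.

\begin{qst}
Let $G$ be a finitely presented group such that $\Cu(G)$ has real rank
zero. Must $G$ be virtually free?
\end{qst}

\begin{qst}
Is there a metric space $X$ with bounded geometry, of asymptotic
dimension greater than one, such that $\Cu(X)$ has real rank zero?
\end{qst}

\end{document}
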